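# Cost-constrained Double Cut and Join: subcubic time, and scenarios beyond parsimony

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simonaitis, Chateau and Swenson find a parsimonious DCJ scenario of minimum colored cost in $O(n^4)$ time. We reduce this to $n^{(3+\omega)/2+o(1)}$, and show that a smaller exponent would improve the best known algorithm for RNA folding. We also address their question about scenarios of bounded length. For an arbitrary cost function, a cheapest scenario with at most $k$ moves more than the DCJ distance can be found in $f(k)\,n^{4k+4}$ time. Under the Exponential Time Hypothesis (ETH), the exponent cannot be lowered to $o(k/\log k)$, even for the colored cost.

## 1. Introduction

We use the model of [1]. Let $X$ be the set of $2n$ extremities of $n$ genes. A *genome* is a matching on $X$, encoded as a multiset of edges on $X\cup\{\circ\}$. It has an *adjacency* $xy$ for each matched pair, a *telomere* $x\circ$ for each unmatched $x$, and enough loops to give $\circ$ degree $2n$.

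A *move* (a DCJ, or 2-break) is a replacement $\{ab,cd\}\to\{ac,bd\}$ that changes the multiset. A *scenario* is a sequence of moves turning a genome $A$ into a genome $B$. Its minimum length is $d=d(A,B)$.

A *cost function* $\varphi$ assigns each move a value in $\mathbb R\cup\{+\infty\}$, depending only on the edges removed and added. Evaluating, adding and comparing costs takes constant time. For the *colored cost*, the vertices are colored and $\circ$ has a color of its own. The move above is then *free* if $b,c$ have the same color or $a,d$ have the same color, and costs 1 otherwise.

Let $\mathrm{OPT}_k$ be the minimum total cost of a scenario of length at most $d+k$. Computing $\mathrm{OPT}_0$ is the Minimum Cost Parsimonious Scenario problem.

### Previous results

For the colored cost, Simonaitis, Chateau and Swenson [1] compute $\mathrm{OPT}_0$ in $O(n^4)$ time; see [2, 3] for related models. They prove NP-hardness when the length is unrestricted, and pose the length-bounded problem as open.

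For arbitrary costs, the same authors later obtained $O(n^4)$ time for genomes with the same telomeres, and polynomial time in general [4]. Applying their circle algorithm to each pair of paths, as in [1, 3], takes $O(n^5)$ time.

I know of no better bounds, and of no earlier polynomial algorithm for any fixed $k\ge1$.

### New results

Let $\omega$ be the matrix multiplication exponent.

**Theorem 1.** For the colored cost, with any number of colors, $\mathrm{OPT}_0$ and an optimal scenario can be computed deterministically in time $n^{(3+\omega)/2+o(1)}=O(n^{2.686})$. Without fast matrix multiplication, $O(n^3)$ time suffices. Conversely, an $O(n^\alpha)$ algorithm for $\mathrm{OPT}_0$, with $\alpha\ge1$, gives an $O(m^\alpha)$ algorithm for RNA folding on strings of length $m$.

The best known exponent for RNA folding is also $(3+\omega)/2$ [5, 6, 7]. With the recently announced bound $\omega\le 9/4$ [8], it is at most $2.625$.

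**Theorem 2.** For every cost function and every $k\geq 0$, $\mathrm{OPT}_k$ and an optimal scenario can be computed in time $O(f(k)\,n^{4k+4})$, where $f(k)=(k+1)^{O(k)}$. In particular, $\mathrm{OPT}_0$ takes $O(n^4)$ time for all pairs of genomes.

**Theorem 3.** For the colored cost, deciding whether $\mathrm{OPT}_k$ is at most a given bound is W[1]-hard with parameter $k$. Under ETH, it has no $f(k)\,n^{o(k/\log k)}$ algorithm for any computable $f$. This holds for genomes without telomeres whose adjacencies form a single alternating cycle.

### Results used

Besides the $O(n^3)$ Hungarian algorithm, we use three published results.

* **Monotone product** ([7], derandomizing [6]). Consider two $s\times s$ integer matrices, where the second has nondecreasing rows and entries in $[0,O(s)]$. Their min-plus product can be computed deterministically in time $s^{(3+\omega)/2+o(1)}$.
* **Assignment** [9]. An $n\times n$ assignment problem with integer costs of size $O(n)$ can be solved in $O(n^{2.5}\log n)$ time.
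* **Binary constraint satisfaction.** Satisfying $m$ binary constraints over a domain of size $M$ is W[1]-hard with parameter $m$, since it generalizes Clique. Under ETH it has no $f(m)M^{o(m/\log m)}$ algorithm [10].

## 2. Circles, paths and cappings

This section recalls standard facts; compare [1, 3].

An *instance* is a pair $(A,B)$ of multisets of $N$ edges each, called black and gray. Every vertex other than $\circ$ has degree one in each multiset.

If $\circ$ is isolated, then $A$ and $B$ are perfect matchings. Their union consists of alternating cycles, called *circles*. A move changes the number $c$ of circles by at most one, and any circle with two or more black edges can be split. Hence $d=N-c$, and a scenario is shortest exactly when every move splits a circle.

In general, $A\cup B$ consists of circles avoiding $\circ$ and of alternating *paths* with both ends at $\circ$. A path has type AA, BB or AB according to whether its end edges are both black, both gray, or one of each. Loops are paths of type AA or BB.

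A *capping* pairs the black edge-ends at $\circ$ with the gray ones, and replaces $\circ$ by one new vertex, a *cap*, for each pair. This gives two perfect matchings. Caps are read as $\circ$ when costs are evaluated.

Every scenario lifts to some capping: name the black ends at $\circ$, carry the names through the moves, and give the final names to the gray ends. Conversely, a scenario for a capping projects to one for $(A,B)$, once moves that merely exchange two caps are discarded.

Define the *weight* of a union of circles of a capping as its number of cap-free circles, plus its number of AB-paths, plus its number of AA-paths. Every circle contains equally many AA- and BB-paths. So every circle has weight at least 1, and a union of weight $s$ contains at most $2s$ paths.

A circle of weight 1 is *simple*. It is cap-free, or is one AB-path closed up, or is one AA-path joined to one BB-path. The total weight $s(A,B)$ does not depend on the capping, and some capping has only simple circles. Therefore
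$$d(A,B)=N-s(A,B),$$
and the shortest scenarios are the projections of shortest scenarios of cappings with only simple circles.

Let $\operatorname{cost}(C)$ be the minimum cost of a shortest scenario for a circle $C$. For an AA-path $P$ and a BB-path $Q$, let $\operatorname{cost}(P,Q)$ be the smaller cost of the two circles joining them. Then
$$\mathrm{OPT}_0=\sum_C\operatorname{cost}(C)+\min_\pi\sum_P\operatorname{cost}(P,\pi(P)).\tag{1}$$
Here $C$ ranges over the cap-free circles and closed AB-paths, and $\pi$ over the bijections from AA-paths to BB-paths.

## 3. The colored cost: proof of Theorem 1

The bottleneck in [1] is computing all the numbers $\operatorname{cost}(P,Q)$. We express them through a word statistic that changes predictably when a backtrack $xyx$ is cancelled. All of them can then be read from the substrings of one word of length $O(n)$.

### 3.1 A word statistic

A partition of the positions of a word is *noncrossing* if there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another. Let $\beta(w)$ be the minimum number of blocks in a noncrossing partition of $w$ in which each block carries a single letter. It is invariant under rotation of $w$. We use three facts.

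(a) Deleting a position does not increase $\beta$, and inserting one increases it by at most 1.

(b) Two blocks containing cyclically adjacent positions can be merged without creating a crossing. Indeed, both lie in the same cyclic gap of any third block.

(c) By (a) and (b), deleting one of two cyclically adjacent equal letters does not change $\beta$.

**Lemma 4.**

1. If $|w|\ge2$, then, with $u,v$ nonempty,
$$\beta(w)=\min_{w=uv}\big(\beta(u)+\beta(v)\big)-\mathbf 1[w_1=w_{|w|}].$$
2. For letters $x\ne y$ and any words $u,v$, we have $\beta(u\,xyx\,v)=\beta(u\,x\,v)+1$.

*Proof.* (1) For "$\le$", juxtapose optimal partitions of $u$ and $v$, and use (b) if the end letters agree. For "$\ge$", first suppose the end letters differ. Cut an optimal partition after the last element of the block of position 1; no block meets both sides. If the end letters agree, take $v$ to be the last letter and use (c).

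(2) The inequality "$\le$" follows from (a) and (c). For "$\ge$", take an optimal partition of $uxyxv$. If the displayed $y$ is a singleton, delete it. Otherwise the two displayed $x$'s lie in different blocks, since the partition is noncrossing. In that case delete $y$ and merge those blocks by (b). Either way we obtain a partition of $uxxv$ with one block fewer. Now apply (c). ∎

To obtain the *word of a circle*, traverse it in either direction. At a vertex $v$, write the letter $(\operatorname{col}(v),+)$ if the next edge is black, and $(\operatorname{col}(v),-)$ otherwise. The next lemma reformulates the independent-arc formula of [1].

**Lemma 5.** A circle $C$ with word $w$ has $\operatorname{cost}(C)=\beta(w)-|w|/2-1$.

*Proof.* The move $\{ab,cd\}\to\{ac,bd\}$ applies the vertex transposition $(b\,c)$, or equivalently $(a\,d)$, to the black matching. It is free exactly when it can be written as a *monochromatic* transposition, one exchanging two vertices of the same color. Conversely, every transposition acts as a move or fixes the matching.

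Applying a transposition $\tau$ and then a transposition $\rho$ is the same as applying $\rho$ and then $\rho\tau\rho$. This gives:

> $(*)$ A scenario between perfect matchings with $f$ free moves and cost $\kappa$ can be rewritten as $f$ monochromatic transpositions followed by $\kappa$ transpositions.

Let $m=|w|/2$. A shortest scenario has $m-1$ moves and raises the number of circles by $m-1$. So all the transpositions in its rewriting are splits. Conversely, any sequence of free splits extends to a shortest scenario. Thus $\operatorname{cost}(C)=m-1-F$, where $F$ is the maximum length of a sequence of free splits starting from $C$.

A transposition splits a circle exactly when its two vertices lie on that circle and have the same sign. So free splits are exactly the operations
$$xUxV\ \longrightarrow\ xU,\ xV\tag{2}$$
on cyclic words. For any cyclic word $w$, let $F(w)$ be the maximum number of successive operations (2). Taking extrema over all cyclic factorizations $w=xUxV$, we have
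$$F(w)=\max\{0,\ 1+F(xU)+F(xV)\},$$
$$\beta(w)=\min\{|w|,\ \beta(xU)+\beta(xV)-1\}.$$
For the second equation, note that the partitions with both displayed $x$'s in one block are exactly those obtained from partitions of $xU$ and $xV$ by merging the blocks of these $x$'s.

By induction, $F(w)=|w|-\beta(w)$, which proves the formula. ∎

The proof also turns an optimal partition into an optimal scenario in $O(m^2)$ time. Split at two positions of a common block as long as possible, then finish with arbitrary splits.

### 3.2 All pairs of paths in one word

Put $g=(\circ,+)$ and $h=(\circ,-)$. Including both end caps, a directed AA-path spells a word $gUh$, and a directed BB-path spells a word $hVg$. The circle joining these directed paths has word $gUhV$.

Write $U^R$ for the word $U$ reversed, with its letters unchanged. Build a word $W$ as follows.

1. Start with $h$.
2. For each AA-path, in each of its two directions, append $U^R\,g\,U\,h$.
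3. For each BB-path, in each of its two directions, append $V\,g\,V^R\,h$.

Then $|W|=O(n)$. For a directed path $P$, let $t_P$ be the position of the displayed $g$ in its piece.

**Lemma 6.** The circle joining a directed AA-path $P$ and a directed BB-path $Q$ has cost
$$\beta\big(W[t_P..t_Q]\big)-\frac{t_Q-t_P}{2}-1.$$

*Proof.* Consecutive letters of $W$ have opposite signs, so they differ. Each appended piece, together with the preceding $h$, is a palindrome $hYgY^Rh$. It reduces to $h$ by replacements $xyx\to x$, working outwards from the center.

Reducing all pieces strictly between those of $P$ and $Q$ turns $W[t_P..t_Q]$ into $gUhVg$. By Lemma 4(2), each replacement preserves $\beta(w)-(|w|-1)/2$. By (c), $\beta(gUhVg)=\beta(gUhV)$. Hence
$$\beta(W[t_P..t_Q])-\frac{t_Q-t_P}{2}=\beta(gUhV)-\frac{|gUhV|}{2}.$$
Now apply Lemma 5. ∎

### 3.3 The substring table

**Lemma 7.** For a word $W$ of length $L$ over any alphabet, $\beta$ can be computed on all substrings in time $L^{(3+\omega)/2+o(1)}$.

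*Proof.* We use Valiant's recursion [11, 12], which Bringmann et al. [5] combined with structured min-plus products. We spell it out because our alphabet is unbounded.

Pad $W$ so that $L+1$ is a power of two. For $0\le i<j\le L$, put $T[i,j]=\beta(W[i+1..j])$. Then $T[i,i+1]=1$, and for $j>i+1$ Lemma 4 gives
$$T[i,j]=\min_{i<r<j}\big(T[i,r]+T[r,j]\big)-\mathbf 1[W_{i+1}=W_j].\tag{3}$$
We accumulate the minimum in $S[i,j]$, initially $+\infty$. For index intervals $I<K<J$, let $\mathrm{Add}(I,K,J)$ replace $S[I,J]$ by its entrywise minimum with the min-plus product of $T[I,K]$ and $T[K,J]$.

For intervals $I<J$ of equal size, a power of two, the procedure $\mathrm{Block}(I,J)$ computes $T[I,J]$. It assumes that $T$ is known within $I$ and within $J$, and that $S[I,J]$ accounts for all $r$ strictly between $I$ and $J$. For singletons it uses (3), or the value 1 if they are adjacent. Otherwise it halves the intervals into $I_1<I_2$ and $J_1<J_2$, and runs:

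1. $\mathrm{Block}(I_2,J_1)$.
2. $\mathrm{Add}(I_1,I_2,J_1)$, then $\mathrm{Block}(I_1,J_1)$.
3. $\mathrm{Add}(I_2,J_1,J_2)$, then $\mathrm{Block}(I_2,J_2)$.
4. $\mathrm{Add}(I_1,I_2,J_2)$ and $\mathrm{Add}(I_1,J_1,J_2)$, then $\mathrm{Block}(I_1,J_2)$.

In each line, the Add calls supply exactly the split points missing from the assumption of the next Block call. To compute $T$ within an interval, recurse on its two halves and then call Block on them.

By (a), every $s\times s$ factor has nondecreasing rows, and its adjacent entries differ by at most 1. After subtracting its minimum, its entries lie in $[0,2s]$, so the monotone product applies. Thus Block takes time
$$t(s)=4t(s/2)+s^{(3+\omega)/2+o(1)}=s^{(3+\omega)/2+o(1)}.$$
The outer recursion has the same bound. ∎

**The algorithm.** Lemmas 6 and 7 give all the values $\operatorname{cost}(P,Q)$. Solve the assignment problem in (1) in $O(n^{2.5}\log n)$ time. This fixes an optimal capping, whose circles have total size $O(n)$. For each circle, compute its own table, trace (3) back to an optimal partition, and convert that into a scenario.

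Since $(3+\omega)/2\ge2.5$, the total time is $n^{(3+\omega)/2+o(1)}$. Evaluating (3) directly gives $O(n^3)$ instead.

### 3.4 Reduction from RNA folding

In RNA folding we are given a string of length $m$ whose alphabet consists of complementary pairs $\{a,\bar a\}$. We seek the maximum size $\Phi$ of a noncrossing matching between positions with complementary letters.

Encode $a$ as $z\,x_ay_a$ and $\bar a$ as $z\,y_ax_a$, obtaining a word $w$ of length $3m$. We claim that
$$\beta(w)=2m+1-\Phi.$$

For "$\le$", take an optimal matching. For each matched pair, form a block from its two $x_a$'s and a block from its two $y_a$'s. These are two nested chords with no $z$ between them. Group the $z$'s that no chord separates, which gives at most $\Phi+1$ blocks. Leave all other positions as singletons. The total is at most $(2m-2\Phi)+(\Phi+1)$.

For "$\ge$", view the cyclic word $w$ as a closed walk whose steps are the pairs of consecutive letters. An operation (2) divides the steps of a closed walk into two cyclic intervals. Since $F(w)=3m-\beta(w)$, the steps have a noncrossing partition into $3m-\beta(w)+1$ closed walks.

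At most $m$ of these walks visit $z$. Each of the others contains a step $x_ay_a$ and a step $y_ax_a$ for some $a$. Choosing one such pair from each walk gives a noncrossing matching of complementary positions. So $\Phi\ge 2m+1-\beta(w)$, proving the claim.

Now take a circle with $6m$ vertices. Color its $+$ vertices according to $w$, and give its $-$ vertices private colors. Pair the vertices arbitrarily into $3m$ genes. The word of this circle has $\beta$-value $\beta(w)+3m$. By Lemma 5,
$$\mathrm{OPT}_0=\beta(w)-1=2m-\Phi.$$
This completes the proof of Theorem 1. ∎

## 4. Arbitrary costs and extra moves: proof of Theorem 2

We show that a scenario with $k$ extra moves becomes a shortest scenario of a slightly larger instance once at most $k$ intermediate edges are cut. Time-dependent costs will ensure that the cuts can be glued back.

### 4.1 Histories

The *history* of a scenario between perfect matchings is a directed multigraph, similar to one used in [3]. It has a source for each initial edge, a node for each move, and a sink for each final edge. Each occurrence of an edge during the scenario is an arc, from the node that creates it to the node that consumes it.

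The occurrences containing a given vertex form a source-to-sink path, its *track*. Components, forests and cyclomatic numbers refer to the underlying undirected multigraph.

**Lemma 8.**

1. The sources and sinks of a circle all lie in one component.
2. A component with $N_i$ sources and $\ell_i$ moves has cyclomatic number $\gamma_i=\ell_i-N_i+1$.
3. A scenario is shortest if and only if its history is a forest. In that case each component corresponds to exactly one circle.

*Proof.* (1) Consecutive edges of a circle are joined by the track of their common vertex.

(2) The component has $N_i$ sinks, $2N_i+\ell_i$ nodes and $N_i+2\ell_i$ arcs.

(3) Suppose there are $c$ circles and $c'$ components, so that $c'\le c$ by (1). For a shortest scenario, (2) gives $\sum\gamma_i=c'-c$. Hence $c'=c$ and the history is a forest.

Conversely, suppose the history is a forest, and delete the first move and its two sources. The two edges it creates become sources in different components of the remaining history. By (1), they lie on different circles after the move. Undoing the move merges those circles, so the move was a split. By induction, every move is a split. ∎

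### 4.2 Phased costs

Given cost functions $\varphi_0,\dots,\varphi_p$, a *phased scenario* labels its moves with a nondecreasing sequence of *phases* in $\{0,\dots,p\}$. A move in phase $t$ is charged by $\varphi_t$. The *phased cost* of a circle is the minimum cost of a shortest phased scenario. Phased costs add over disjoint circles, because their scenarios can be interleaved by phase.

The next lemma extends the quadrangulation method of [4] to phases, and shares subproblems between all pairs of paths.

**Lemma 9.** The phased cost of a circle with $N$ black edges can be computed in $O((p+1)N^4)$ time. The same total time suffices for all simple circles of all cappings of an instance with $N$ black edges.

*Proof.* Let $R=v_i\dots v_j$ be an alternating path with an odd number of edges. Close it to a circle with an edge $v_iv_j$ of the appropriate color. Let $F_t(i,j)$ be the minimum cost of a shortest phased scenario for this circle, subject to the following condition:

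* a gray closing edge is created in a phase at most $t$;
* a black closing edge is removed in a phase at least $t$.

Set $F_t(i,i+1)=0$. For longer paths we claim that
$$F_t(i,j)=\min_{a,b,u}\big[\varphi_u(\mu)+F_u(i,a)+F_u(a,b)+F_u(b,j)\big].\tag{4}$$
Here $i<a<b<j$, and $a-i$, $b-a$, $j-b$ are odd. If the closing edge is gray, then $u\le t$ and
$$\mu:\ \{v_iv_a,\,v_bv_j\}\to\{v_iv_j,\,v_av_b\}.$$
If it is black, then $u\ge t$ and $\mu$ is the reverse move.

For "$\le$", combine $\mu$ and the three sub-scenarios in order of phase. Within phase $u$, run the sub-scenarios that supply an edge to $\mu$, then $\mu$, then those that receive an edge from it. The phase conditions ensure that each of these edges is created before it is needed. A supplied edge remains available, since a shortest scenario never removes a black edge parallel to a gray one. If the circle has $m$ black edges, the three smaller circles have $m+1$ in total. So the combined length is $(m+1-3)+1=m-1$, as required.

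For "$\ge$", take an optimal scenario. Its history is a tree by Lemma 8. Let $\mu$ be the move adjacent to the leaf of the closing edge, and let $u$ be its phase. The other three arcs at $\mu$ are occurrences of $v_iv_a$, $v_av_b$ and $v_bv_j$ for some $a,b$.

Detach these three arcs from $\mu$, ending each in a new leaf. A track meets each resulting branch in a single subpath, if at all. So each branch is the history of a scenario between perfect matchings. Being a tree, it describes a shortest scenario of one circle.

This circle consists of the detached edge and edges of $R$. The latter must therefore form the subpath of $R$ between the ends of the detached edge, and this subpath has odd length. The three subpaths partition $R$, so $i<a<b<j$. The inherited phases satisfy the conditions defining $F_u$. This proves (4).

For one path, all the values $F_t$ take $O((p+1)N^2)$ time, using prefix or suffix minima over $u$. The phased cost of a circle is the value $F_p$ of the path obtained by deleting a gray edge. This path has $O(N^2)$ subpaths, which proves the first statement. It also covers the cap-free circles and closed AB-paths, since they are disjoint.

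For the circle joining directed paths $P$ and $Q$, delete the last edge of $Q$. Every subproblem is then a subpath of $P$, a subpath of $Q$, or a suffix of $P$ followed by a prefix of $Q$. It is determined by its first and last directed edges, since all caps are charged as $\circ$. There are thus only $O(N^2)$ distinct subproblems over all pairs $P,Q$. Solve each once. ∎

### 4.3 Cutting and gluing

A *plan* is a sequence $e_1,\dots,e_p$ of possible genome edges: adjacencies, telomeres or loops. For $x\in X$, set $x[0]=x$. Let $x[t]$ be a new vertex if $x\in e_t$, and let $x[t]=x[t-1]$ otherwise. Set $\circ[t]=\circ$. The vertices $x[t]$ and $\circ$ are *current* in phase $t$.

Extend this notation to edges and multisets, and define the instance
$$A'=A+\sum_{t=1}^p e_t[t],\qquad B'=B[p]+\sum_{t=1}^p e_t[t-1].$$
The $2p$ added edges are called *new*.

*Projection* sends every copy of $x$ to $x$ and every cap to $\circ$. Suppose all vertices of a move are current in phase $t$, and the move does not merely exchange two caps. Then $\varphi_t$ charges it the $\varphi$-cost of its projection. Every other move has $\varphi_t$-cost $+\infty$.

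**Lemma 10 (gluing).** A phased scenario of finite cost for a capping of $(A',B')$ projects to a scenario from $A$ to $B$ with the same length and cost.

*Proof.* Identify the caps with $\circ$, and ignore loops for now. A vertex takes part in moves only while it is current. So during phase $t$, each noncurrent vertex lies on its initial edge $e_u[u]$ with $u>t$, or on its final edge $e_u[u-1]$ with $u\le t$. These edges contain no current vertex other than $\circ$. The remaining edges therefore project to the adjacencies and telomeres of a genome.

This genome is $A$ at the start and $B$ at the end. It does not change at the boundary between phases $t-1$ and $t$: if $e_t$ is not a loop, both $e_t[t-1]$ and $e_t[t]$ are present there. Within a phase, each move changes the genome by its projection.

It remains to check that a loop is available when needed. A move of finite cost removes at most one loop, and only together with an adjacency. A genome with an adjacency has at most $2n-2$ telomeres, so it has a loop. ∎

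**Lemma 11 (cutting).** Every scenario of length $\ell\le d+k$ is the projection of a shortest phased scenario, of the same cost, for a capping of $(A',B')$ arising from a plan of length $p\le k$. Moreover, there is a set $Z$ of paths of $(A',B')$ such that:

* $Z$ consists of all paths containing a new edge and at most $4k-2p$ other paths;
* the capping joins paths of $Z$ only to paths of $Z$;
* every circle containing no path of $Z$ is simple.

*Proof.* Lift the scenario to a capping. By Lemma 8, component $i$ of its history corresponds to a union of circles, of some weight $s_i\ge1$. Since $d=N-\sum s_i$, Lemma 8(2) gives
$$\ell-d=\sum_i(\gamma_i+s_i-1)\le k.\tag{5}$$
Thus $p:=\sum\gamma_i\le k$. Call a component *exceptional* if $\gamma_i+s_i\ge2$. By (5), the sum of $\gamma_i+s_i$ over the exceptional components is at most $2k$. Their total weight is therefore at most $2k-p$, so they contain at most $4k-2p$ paths.

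Choose a spanning tree in each component. Each of the $p$ remaining arcs lies on a cycle, so it joins two moves. Order these arcs by creation time, breaking ties arbitrarily, and let $e_1,\dots,e_p$ be the projections of their edges.

Start phase $t$ just after the $t$-th of these occurrences is created; phases may be empty. From that moment on, replace its two vertices by fresh copies, a cap being replaced by a fresh cap. Add the old occurrence to the target matching, and the renamed occurrence to the initial matching.

This gives a phased scenario for a capping of $(A',B')$, with the required projection and cost. In its history, each chosen arc is replaced by an arc into a new sink and an arc out of a new source. The history is now a forest, and no component has been divided. By Lemma 8, the scenario is shortest, with one circle for each component.

The nonexceptional components are unchanged simple circles. Let $Z$ consist of the paths on the other circles. It contains every path with a new edge. If an extremity has several copies, then each copy is incident to a new edge. So a path of $Z$ without a new edge is a path of $(A,B)$ from an exceptional component, and there are at most $4k-2p$ of those. ∎

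### 4.4 The algorithm

Enumerate:

1. every $p\le k$ and every plan of length $p$;
2. every set $Z$ consisting of the paths with a new edge and at most $4k-2p$ other paths;
3. every bijection between the black and gray ends of the paths in $Z$.

Since $|Z|\le4k$, the number of choices is $(k+1)^{O(k)}n^{2p+(4k-2p)}=(k+1)^{O(k)}n^{4k}$.

For each choice, consider the cappings that extend the bijection and make all remaining circles simple. They all have the same number of circles, and hence the same distance. Discard the choice if this distance exceeds $d+k$. Otherwise find the cheapest such capping using Lemma 9 and the Hungarian algorithm, as in (1). This takes $O((k+1)(n+k)^4)$ time.

By Lemma 10, every finite value found is the cost of a scenario of length at most $d+k$. By Lemma 11, the smallest value is at most $\mathrm{OPT}_k$. Tracing back (4) and projecting gives an optimal scenario. This proves Theorem 2. ∎

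## 5. Hardness: proof of Theorem 3

Take variables $v_1,\dots,v_\nu$ over $\{1,\dots,M\}$ and constraints $e=1,\dots,m$. Constraint $e$ requires $(v_i,v_j)\in R_e$ for some $i<j$. We may assume $\nu\le2m$.

### 5.1 A cycle packing instance

We build a digraph $D$, adapting the two-rail gadget of Slivkins [13].

Gadget $i$ has two disjoint directed paths, the *rails* $P_i$ and $Q_i$. Each consists of $M$ consecutive blocks of $2m+1$ arcs. Arc number $2e$ of block $v$ is *marked* with label $e$, and is denoted $P_i(v,e)$ or $Q_i(v,e)$. Marked arcs are vertex-disjoint and avoid the ends of blocks.

Let $s_i$ be the first vertex of $P_i$ and $t_i$ the last vertex of $Q_i$. For all $v$ and $e$, add:

* a *switch* arc from the start of block $v$ of $P_i$ to the end of block $v$ of $Q_i$;
* a *descent* arc from the head of $P_i(v,e)$ to the tail of $Q_i(v,e)$.

For each constraint $e$ on variables $i<j$, add vertices $s'_e,t'_e$ and the following arcs:

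* from $s'_e$ to the tail of every $P_i(v,e)$;
* from the head of $Q_i(v,e)$ to the tail of $P_j(v',e)$, whenever $(v,v')\in R_e$;
* from the head of every $Q_j(v',e)$ to $t'_e$.

So far the graph is acyclic. Finally, add the $K=\nu+m$ *return* arcs $t_i\to s_i$ and $t'_e\to s'_e$.

**Lemma 12.** $D$ has $K$ arc-disjoint directed cycles if and only if the constraints are satisfiable. In that case the cycles can be chosen to use at most $10m$ non-rail arcs in total.

*Proof.* Given a solution, route $s_i$ to $t_i$ through the switch of block $v_i$. Route $s'_e$ to $t'_e$ through $P_i(v_i,e)$, $Q_i(v_i,e)$, $P_j(v_j,e)$ and $Q_j(v_j,e)$. With the return arcs, these routes form $K$ arc-disjoint cycles. They use $2\nu+6m\le10m$ non-rail arcs.

Conversely, each of $K$ arc-disjoint cycles contains exactly one return arc. So we obtain arc-disjoint paths from each $s_i$ to $t_i$ and from each $s'_e$ to $t'_e$, none using a return arc.

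The path from $s_i$ stays in gadget $i$ and changes rail once, by a switch or descent of some block $v_i$. It uses all blocks of $P_i$ before $v_i$ and all blocks of $Q_i$ after $v_i$.

Now consider a visit of the path from $s'_e$ to some gadget $g$. The visit starts with a marked arc $P_g(v,r)$ and ends with a marked arc $Q_g(v',r')$. Arc-disjointness gives $v\ge v_g\ge v'$. The construction gives $(v,r)\le(v',r')$ lexicographically. Hence $v=v'=v_g$ and $r\le r'$.

Arcs between gadgets preserve the label, and the path starts and ends with label $e$. Its label is therefore always $e$. So it passes directly from $Q_i(v_i,e)$ to $P_j(v_j,e)$, which means that $(v_i,v_j)\in R_e$. ∎

### 5.2 The genomes

Partition the arcs of $D$ into $q$ directed paths: the rails, and the remaining arcs taken singly. Add a vertex $z$. For each of the $q$ paths, add an arc from $z$ to its start and an arc from its end to $z$. Let $L$ be the number of arcs of the resulting multigraph.

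A *successor system* is a permutation $\sigma$ of these arcs such that $\sigma(a)$ starts where $a$ ends. Let $\sigma_0$ be the single tour that traverses the $q$ paths in turn, passing through $z$ between them.

For each arc $a$, create extremities $a^-$ and $a^+$. Color $a^+$ by the head of $a$, and give $a^-$ a private color. Pair the extremities arbitrarily into $n=L$ genes. Define genomes by their adjacencies:
$$B=\{a^-a^+\}_a,\qquad A_\sigma=\{a^+\sigma(a)^-\}_a,\qquad A=A_{\sigma_0}.$$
Then $d(A_\sigma,B)=L-\operatorname{cyc}(\sigma)$, where $\operatorname{cyc}$ counts cycles. The adjacencies of $A$ and $B$ form one circle. A monochromatic transposition of extremities exchanges the successors of two arcs with the same head, giving another successor system.

Set $k=40m$ and $\kappa=L-q-K$. We claim that $\mathrm{OPT}_k\le\kappa$ exactly when the constraints are satisfiable.

**Suppose the constraints are satisfiable.** Take the cycles of Lemma 12. At most $20m$ of their consecutive pairs $(a,b)$ have $\sigma_0(a)\ne b$, since each such pair involves a non-rail arc.

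Install each missing pair by exchanging the successors of $a$ and $\sigma^{-1}(b)$, where $\sigma$ is the current system. This move is free. It destroys no required pair, because the cycles are arc-disjoint. After at most $20m$ moves, all $K$ cycles are cycles of $\sigma$, and the distance to $B$ is at most $d+20m$.

Next, while some cycle of $\sigma$ has two arcs entering $z$, exchange their successors. Each such move is a free split. At the end, $q$ cycles pass through $z$ and at least $K$ avoid it. Finish with any shortest scenario, which has at most $\kappa$ moves.

The total cost is at most $\kappa$. Every move after the installation stage lowers the distance. So the total length is at most $20m+(d+20m)=d+k$.

**Suppose some scenario, of any length, has cost at most $\kappa$.** Lift it to a capping and apply $(*)$. The initial monochromatic transpositions either permute caps or exchange successors. After projection, they therefore lead to some $A_\sigma$.

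The remaining transpositions show that $d(A_\sigma,B)\le\kappa$, so $\operatorname{cyc}(\sigma)\ge q+K$. At most $q$ cycles of $\sigma$ visit $z$. Each of the others contains a directed cycle of $D$, and these cycles are arc-disjoint. By Lemma 12, the constraints are satisfiable.

The construction takes time polynomial in $m$ and $M$, and $k=40m$. Both assertions of Theorem 3 now follow from the hardness of binary constraint satisfaction. ∎
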